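\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\TT{{\mathbb T}}
\def\M{{\mathcal M}}
\def\D{{\mathcal D}}
\def\O{{\mathcal O}}
\def\Db{{\rm D}^{\rm b}}
\def\bangle#1{\langle #1 \rangle}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lin}{lin}
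\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On torus actions and exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider smooth projective varieties with a torus action
and a complete intersection Cox ring.
We show that the derived categories of such a variety and of
its fixed point set admit semiorthogonal decompositions with
the same components.
As applications, we obtain full exceptional collections
whenever the fixed point set is finite,
and on all smooth projective general arrangement varieties,
in particular on all smooth intrinsic quadrics.
\end{abstract}

\maketitle

\section{Introduction}

Let a torus $\TT$ act on a smooth complex projective variety $X$.
By Bia{\l}ynicki-Birula~\cite{BB}, the cohomology of $X$ is
assembled from that of the fixed point set $X^\TT$.
It is an open question whether the bounded derived category
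$\Db(X)$ of coherent sheaves behaves in the same way.
In the basic case of finitely many fixed points,
one asks for a \emph{full exceptional collection},
that is, for objects $E_1,\ldots,E_N$ generating $\Db(X)$ with
$$
\Ext^*(E_i,E_i) \ = \ \CC,
\qquad\qquad
\Ext^*(E_j,E_i) \ = \ 0 \quad \text{for } i<j.
$$
Such collections exist on toric varieties by Kawamata~\cite{Kaw},
on quadrics and flag varieties by Kapranov~\cite{Kap}
and on all rational homogeneous spaces by
Samokhin and van der Kallen~\cite{SvdK}.
In general, the $\CC^*$-equivariant derived category decomposes
along the fixed point set, see~\cite{HL}, but semiorthogonality
gets lost when one forgets the action.

In this article, we answer the question for complete
intersections, with no restriction on the dimension,
the codimension, the Picard number or the canonical class.
Recall that a smooth projective variety $X$ with finitely
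generated divisor class group has a Cox ring
$$
\mathcal{R}(X)
\ = \
\bigoplus_{\Cl(X)} \Gamma(X,\O_X(D)).
$$
We call this ring a \emph{complete intersection} if it is the
quotient of a $\Cl(X)$-graded polynomial ring by a homogeneous
regular sequence.

\begin{theorem}
\label{thm:main}
Let a torus $\TT$ act on a smooth projective variety $X$ and
assume that one of the following holds.
\begin{enumerate}
\item
The Cox ring of $X$ is a complete intersection.
\item
$X$ is of codimension $r$ in a smooth projective toric variety $Z$,
the group $\TT$ is a subtorus of the acting torus of $Z$ and $X$
is the scheme-theoretic intersection of $r$ effective
$\TT$-invariant divisors.
\end{enumerate}
Then there are semiorthogonal decompositions
$$
\Db(X) \ = \ \bangle{\mathcal{A}_1,\ldots,\mathcal{A}_N},
\qquad\qquad
\Db(X^\TT) \ = \ \bangle{\mathcal{B}_1,\ldots,\mathcal{B}_N}
$$
and a permutation $\sigma$ such that $\mathcal{A}_i$ is equivalent
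to $\mathcal{B}_{\sigma(i)}$ for all $i$.
\end{theorem}

\begin{corollary}
\label{cor:finite}
Let $X$ and $\TT$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item
If $X^\TT$ is finite, then $X$ has a full exceptional collection.
\item
Let $F_1,\ldots,F_N$ be the components of $X^\TT$.
If no $\Db(F_i)$ admits a non-trivial semiorthogonal decomposition,
then, with a suitable numbering,
$\Db(X) = \bangle{\Db(F_1),\ldots,\Db(F_N)}$.
\end{enumerate}
\end{corollary}

Example~\ref{ex:cycle} presents a series of Fano varieties
to which this applies.
The components in Theorem~\ref{thm:main} are explicit enough to
treat also fixed point sets of positive dimension.
This leads to our second result.

\begin{theorem}
\label{thm:arr}
Let $X$ be a smooth projective variety whose Cox ring is given by
non-constant homogeneous generators as
$$
\mathcal{R}(X) \ = \ \CC[T_1,\ldots,T_n] / \bangle{g_1,\ldots,g_r},
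$$
where the $g_j$ are linear combinations of non-constant monomials
$M_0,\ldots,M_k$ such that
\begin{enumerate}
\item
the $M_i$ are of the same degree and no two of them share a variable,
\item
the quotients $M_i/M_0$ generate a saturated subgroup of the group
of all Laurent monomials of degree zero.
\end{enumerate}
Then $X$ has a full exceptional collection.
\end{theorem}

The general arrangement varieties of Hausen, Hische and
Wrobel~\cite{HHW}, which carry torus actions of arbitrary
complexity, have Cox rings of this form.
Note that Theorem~\ref{thm:arr} imposes no generality on the
coefficients of the~$g_j$.
Condition~(ii) cannot be dropped, as the Fermat quintic threefold shows.
Another example class are the \emph{intrinsic quadrics} of~\cite{BeHa},
the projective varieties having a Cox ring with just one relation,
which is a quadratic form.

\begin{corollary}
\label{cor:quadrics}
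Every smooth intrinsic quadric has a full exceptional collection.
\end{corollary}

For the proofs, we present $X$ as a part of the critical locus of
a function on a toric stack and move the ample class towards the
canonical class.
The effect of a single wall crossing is known from the work of
Ballard, Favero and Katzarkov~\cite{BFK}, who also recover
Kawamata's theorem this way; see~\cite{HL} as well.
Three further points have to be settled.
First, the critical locus may have components other than $X$, and it
does not suffice to embed $\Db(X)$ into a category with a full
exceptional collection, see~\cite{Kr}.
Proposition~\ref{prop:extend} shows that components never merge
along our path.
Second, the fixed point sets have their own canonical classes and
thus their own paths.
Proposition~\ref{prop:beta} compares the outcomes; it extends a
result of Kite and Segal~\cite{KiSe} on toric varieties.
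Third, Lemma~\ref{lem:minimal} shows that at the end of the path,
the category does decompose along the fixed point set.
We do not settle the question for arbitrary $X$; our arguments
need the presentation as a complete intersection.

\tableofcontents

\section{Basics on Landau--Ginzburg models}

We first collect the results on factorization categories that we use.
Then we set up the combinatorial language of the article and describe
a single wall crossing.
The ground field is $\CC$, and all categories and equivalences are
$\CC$-linear.

Let $H$ be a quasitorus, $U$ a smooth quasiprojective variety with
an action of $H \times \CC^*$ and $W$ a regular function on $U$ with
$W((h,t) \cdot x) = tW(x)$.
We write $\MF(U,W)$ for the absolute derived category of equivariant
coherent factorizations of $W$, see~\cite{BFK,Hi}.
It depends only on the quotient stack together with the character $t$
and the section $W$.
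By $\Crit(W) \subseteq U$ we denote the zero set of $dW$.
The case $W=0$ is allowed.

\begin{proposition}
\label{prop:mf}
The following statements hold.
\begin{enumerate}
\item
If $U' \subseteq U$ is an invariant open set containing $\Crit(W)$,
then the restriction $\MF(U,W) \to \MF(U',W)$ is an equivalence.
In particular, $\MF(U,W)=0$ if $\Crit(W)$ is empty.
\item
Let $Y$ be a smooth quasiprojective $H$-variety and let
$g_1,\ldots,g_r$, where $r \ge 0$, be semiinvariant functions with
linearly independent differentials along their common zero set $Y'$.
Let $H \times \CC^*$ act on the coordinate $P_j$ of $\CC^r$ via $t$
times the inverse of the character of $g_j$.
Then
$$
\MF(Y \times \CC^r, \, P_1g_1 + \ldots + P_rg_r)
\ \cong \
\Db([Y'/H]).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion is the equivariant form of Orlov's locality
principle~\cite{Or}.
Indeed, coherent factorizations extend from $U'$ to $U$, and the
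morphisms between locally free ones are the invariant hypercohomology
of their $\mathcal{H}om$ complex, which is exact outside $\Crit(W)$.
The second assertion is due to Isik~\cite{Is} and Shipman~\cite{Sh};
for the equivariant version, see Hirano~\cite{Hi}.
\end{proof}

\begin{construction}[Models]
\label{constr:model}
Consider variables $T_i$, indexed by a finite set $I$.
Each $T_i$ has a \emph{degree} $w_i$ in a finitely generated abelian
group $K$ and a \emph{charge}, which is $0$ or $1$.
We require the $w_i$ to span $K_\RR = K \otimes_\ZZ \RR$.
Let $W \in \CC[T_i; \, i \in I]$ be homogeneous of degree zero and
charge one. We set
$$
V := \CC^I,
\qquad
H := \Spec \CC[K],
\qquad
\kappa := \sum_{i \in I} w_i .
$$
Degrees and charges define an action of $H \times \CC^*$ on $V$.
For $J \subseteq I$, let $V_J \subseteq V$ be the coordinate subspace
and let $\bangle{J} \subseteq K$ and $\cone(J), \lin(J) \subseteq K_\RR$
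be the subgroup, the cone and the vector space generated by the
$w_j$ with $j \in J$.
For $x \in V$ and $u \in K_\RR$, set $\supp(x) := \{i; \ x_i \ne 0\}$ and
$$
\Delta(x,u) := \Bigl\{a \in \RR_{\ge 0}^{\supp(x)}; \ \sum a_iw_i = u \Bigr\},
\qquad
V^{ss}(u) := \{x; \ \Delta(x,u) \ne \emptyset\}.
$$

A \emph{wall} is a hyperplane of $K_\RR$ of the form $\lin(J)$.
The walls cut $K_\RR$ into finitely many relatively open cones,
the \emph{cells}.
The open cells are the \emph{chambers}, and a \emph{wall point} is a
point lying on precisely one wall.
The set $V^{ss}(u)$ depends only on the cell of $u$, and we have
$V^{ss}(u') \subseteq V^{ss}(u)$ if $u$ lies in the closure of the
cell of $u'$.

A \emph{marking} at $u$ is an $H$-invariant, open and closed subset
$$
C \ \subseteq \ \Crit(u) \ := \ \Crit(W) \cap V^{ss}(u).
$$
For $u'$ as before, its \emph{restriction} to $u'$ is $C \cap V^{ss}(u')$.
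We call $C$ \emph{compact} if every non-constant monomial of degree
zero vanishes on $C$; equivalently, $\Delta(x,u)$ is bounded for all
$x \in C$.
A \emph{model} $\M = (I,K,u,C)$ consists of the above data, a point $u$
in a chamber and a marking $C$ at $u$. Its category is
$$
\D(\M) \ := \ \MF\bigl(V^{ss}(u) \setminus (\Crit(u) \setminus C), \, W\bigr).
$$
The model is \emph{compact} if $C$ is, and it is \emph{minimal} if
$-\kappa$ lies in the closure of the chamber of $u$.
\end{construction}

\begin{remark}
\label{rem:basic}
We will use the following observations.
\begin{enumerate}
\item
Let $W$ be of degree zero for a further grading $d \in \QQ^I$ and
set $J := \{i; \ d_i=0\}$.
Every marking is invariant under the one parameter group defined by
a multiple of $d$, because this group is connected.
For $i \notin J$, the derivative $\partial_iW$ has non-zero
$d$-degree and thus vanishes on $V_J$.
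Hence $\Crit(W|_{V_J}) = \Crit(W) \cap V_J$, and markings can be
intersected with $V_J$.
\item
Let $K' \subseteq K$ be a subgroup containing all $w_i$.
Decomposing along the characters of the finite group
$\Spec \CC[K/K']$, which acts trivially on $V$, we see that
$\D(I,K,u,C)$ is a direct sum of $[K:K']$ copies of $\D(I,K',u,C)$.
\item
Let $V^{ss}(u) \ne \emptyset$ and let $N \subseteq I$ index variables
of charge zero that have linearly independent degrees and vanish
nowhere on $V^{ss}(u)$.
By convexity, every $a \in \RR^I$ with $\sum a_iw_i=u$ and
$a_i \ge 0$ for $i \notin N$ satisfies $a_i>0$ for $i \in N$.
Thus, we may \emph{eliminate} these variables by setting them equal
to one and passing to $K/\bangle{N}$.
This changes neither the quotient stack nor the polyhedra
$\Delta(x,u)$.
So, it preserves markings, compactness and categories.
\end{enumerate}
\end{remark}

\begin{construction}[Wall crossing]
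\label{constr:wall}
Let $C_0$ be a marking at a wall point $u_0$ and let
$\lambda \colon K \to \ZZ$ be a surjection vanishing on the wall.
Choose $u_+$ and $u_-$ close to $u_0$ with
$\lambda(u_+) > 0 > \lambda(u_-)$ and let $C_\pm$ be the restrictions
of $C_0$.
With $I_0 := \{i; \ \lambda(w_i)=0\}$ and $K_0 := \ker(\lambda)$,
we obtain three models
$$
\M_\pm := (I,K,u_\pm,C_\pm),
\qquad\qquad
\M_0 := (I_0,K_0,u_0,C_0 \cap V_{I_0}).
$$
Here $u_0$ lies in a chamber for $(I_0,K_0)$, because any $\lin(J)$
of codimension two in $K_\RR$ is contained in two different walls.
\end{construction}

\begin{proposition}
\label{prop:wall}
In Construction~\ref{constr:wall}, assume $\lambda(\kappa) \ge 0$.
Then $\D(\M_+)$ has a semiorthogonal decomposition into
$\lambda(\kappa)$ copies of $\D(\M_0)$ and one copy of $\D(\M_-)$.
\end{proposition}

\begin{proof}
Let $V_\pm \subseteq V$ be the coordinate subspaces given by the $i$
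with $\pm\lambda(w_i)>0$ and set $Z := V_{I_0} \cap V^{ss}(u_0)$.
Consider $x \in V^{ss}(u_0)$.
By Carath\'eodory's theorem, $u_0$ is an inner point of
$\cone(\supp(x))$ or the projection of $x$ to $V_{I_0}$ lies in $Z$.
This gives
$$
V^{ss}(u_0) \setminus V^{ss}(u_\pm) \ = \ Z \times V_\mp .
$$
Let $\pi$ be the good quotient of $V^{ss}(u_0)$ by $H$.
It separates the disjoint invariant closed sets $C_0$ and
$C_0' := \Crit(u_0) \setminus C_0$.
Thus, the complement $U$ of $\pi^{-1}(\pi(C_0'))$ is a saturated open
set with $U \cap \Crit(W) = C_0$.
For $U_\pm := U \cap V^{ss}(u_\pm)$, we obtain
$U \setminus U_\pm = (Z \cap U) \times V_\mp$.

If $Z \cap U$ is empty, then $U_+=U_-$ holds.
Otherwise, this is an elementary wall crossing in the sense
of~\cite{BFK} for the one parameter subgroup $\lambda$ of $H$,
which leaves $W$ invariant, and $Z \cap U$ is covered by invariant
affine open sets.
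In this situation, \cite[Thm.~3.5.2]{BFK} decomposes $\MF(U_+,W)$
semiorthogonally into $\MF(U_-,W)$ and
$$
\sum_{\lambda(w_i)>0} \lambda(w_i) - \sum_{\lambda(w_i)<0} |\lambda(w_i)|
\ = \
\lambda(\kappa)
$$
categories of factorizations on $Z \cap U$, each of a fixed
$\lambda$-weight.
As $\lambda$ is surjective, twisting by a character identifies each of
the latter with the factorization category of $Z \cap U$ for the
quasitorus $\Spec \CC[K_0]$.
Now apply Proposition~\ref{prop:mf}~(i).
\end{proof}

\section{Moving markings}

We show that markings can be transported in the direction $-\kappa$.
The proof applies the weight estimate behind Teleman's quantization
theorem~\cite{Te} to the Koszul complex of $dW$.

\begin{proposition}
\label{prop:extend}
Let $u \in K_\RR$ be arbitrary and $u' = u + \varepsilon\kappa$ with
$\varepsilon>0$ sufficiently small.
Then every marking $C'$ at $u'$ is the restriction of a unique
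marking $C$ at $u$.
If $C'$ is compact, then so is $C$.
\end{proposition}

\begin{proof}
The set $V^{ss}(u)$ is covered by the affine sets
$U = \{x; \ J \subseteq \supp(x)\}$, where $J \subseteq I$ is such that
$u$ is a strictly positive combination of the $w_j$ with $j \in J$.
This family is closed under intersections.
Fix such a $U$. Then we have
$$
U' \ := \ U \cap V^{ss}(u')
\ = \
\{x \in U; \ \kappa \in \cone(\supp(x)) + \lin(J)\}.
$$
So, $U'$ is the set of semistable points of $U$ for the character $\kappa$.

We claim that for every $A \subseteq I$, the restriction
$H^*(U,\O) \to H^*(U',\O)$ is bijective in the degree
$w_A := \sum_{i \in A} w_i$.
Consider the Kempf--Ness stratification of $U \setminus U'$,
see~\cite{Ki}; it sorts the points $x$ according to the point of
$\cone(\supp(x))+\lin(J)$ nearest to $\kappa$.
Each stratum comes with a homomorphism $\lambda \colon K \to \ZZ$
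satisfying $\lambda(\kappa)>0$ and has the form $Z \times V_-$.
Here, $Z$ is open in the fixed point set of $\lambda$ in $U$ and
$V_\pm$ are the coordinate subspaces given by $\pm\lambda(w_i)>0$.
Computed in the neighbourhood $Z \times V_- \times V_+$, the cohomology
of $\O$ with supports in the stratum is
$$
H^*(Z,\O) \otimes \O(V_-) \otimes H^{\dim V_+}_{\{0\}}(V_+,\O).
$$
Thus, every degree $w$ showing up here satisfies
$$
\lambda(w)
\ \le \
- \sum_{\lambda(w_i)>0} \lambda(w_i)
\ < \
\sum_{\lambda(w_i)<0} \lambda(w_i)
\ \le \
\lambda(w_A),
$$
where the strict inequality is $\lambda(\kappa)>0$.
Removing the strata one by one gives the claim.

Let $\mathcal{K}$ be the Koszul complex of the functions $\partial_iW$,
where $i \in I$, placed in non-positive cohomological degrees.
As $\partial_iW$ is of degree $-w_i$, the terms of $\mathcal{K}$ are
free with generators of degrees $-w_A$.
So, for the parts of degree zero, the claim yields an isomorphism of
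$\O(U)_0$-modules
\begin{equation}
\label{eq:koszul}
\bigl(\O(U)/\bangle{\partial_iW; \ i \in I}\bigr)_0
\ \cong \
\mathbb{H}^0(U',\mathcal{K})_0 .
\end{equation}
The cohomology sheaves of $\mathcal{K}$ are supported on $\Crit(W)$.
We draw two conclusions.

\smallskip
\noindent
(a) \emph{If $h \in \O(U)_0$ vanishes on $\Crit(W) \cap U'$, then it
vanishes on $\Crit(W) \cap U$.}
Indeed, some power of $h$ annihilates the right hand side
of~\eqref{eq:koszul} and hence the class of $1$ on the left hand side.

\smallskip
\noindent
(b) \emph{Some $h \in \O(U)_0$ restricts on $\Crit(W) \cap U'$ to the
characteristic function of $C'$.}
Indeed, the right hand side of~\eqref{eq:koszul} is the direct sum of
the hypercohomology with supports in $C'$ and that with supports in the
rest of the critical locus.
Take for $h$ a representative of the first component of $1$ and apply
the map $\mathcal{K} \to \mathcal{H}^0(\mathcal{K})$.

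\smallskip
For $h$ as in~(b), the function $h^2-h$ vanishes on $\Crit(W) \cap U$
by~(a).
Thus, $h=1$ defines an invariant, open and closed subset of
$\Crit(W) \cap U$ extending $C' \cap U'$.
The symmetric difference of two such extensions has an invariant
characteristic function, which lifts to $\O(U)_0$ and thus vanishes by~(a).
So, the extensions are unique and glue to the desired marking $C$.
Finally, if a monomial $M$ of degree zero vanishes on $C'$, then~(a),
applied to $hM$, shows that $M$ vanishes on $C$.
\end{proof}

By a \emph{marking over} a set $\Omega \subseteq K_\RR$ we mean a family
of markings $C(u)$, where $u \in \Omega$, such that $C(u')$ is the
restriction of $C(u)$ whenever $u' \in \Omega$ is sufficiently close to $u$.

\begin{corollary}
\label{cor:ray}
Let $C$ be a marking at $u \in K_\RR$ and set
$R := u - \RR_{\ge 0}\,\kappa$.
\begin{enumerate}
\item
$C$ extends uniquely to a marking over $R$.
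If $C$ is compact, then so are all members of the extension.
\item
The marking over $R$ extends by restriction to the
$\varepsilon$-neighbourhood of $R$ for sufficiently small $\varepsilon>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The ray $R$ passes through finitely many cells.
Inside a cell, the marking has to be constant.
When entering a bigger cell, we have to restrict, and when entering a
smaller one, Proposition~\ref{prop:extend} applies.
This proves~(i).

For~(ii), note that disjoint polyhedra have positive distance.
Thus, for small $\varepsilon$ and $u'$ in the $\varepsilon$-neighbourhood,
the closure of the cell of $u'$ meets $R$ in a non-empty interval.
The restriction of $C(u'')$ to $u'$ is locally constant, and hence
constant, as $u''$ runs through this interval.
We take it as $C(u')$.
\end{proof}

\begin{construction}[Descent]
\label{constr:descent}
Let $\M=(I,K,u,C)$ be a model.
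After slightly moving $u$, the ray $u - \RR_{\ge 0}\,\kappa$ meets the
walls only in wall points.
For large $s$, the points $u-s\kappa$ stay in one chamber, and the
closure of this chamber contains $-\kappa$.
Thus, Corollary~\ref{cor:ray} connects $\M$ with a minimal model by
finitely many wall crossings, each leading from $\M_+$ to $\M_-$ with
$\lambda(\kappa)>0$.
If $\M$ is compact, then so are all the models $\M_\pm$ and $\M_0$ involved.
\end{construction}

\section{Counting components}

Iterating the descent decomposes $\D(\M)$ into categories of minimal models.
We show that the resulting count is additive under \emph{all} wall
crossings, also those which do not occur in a descent.
For toric varieties, this is a theorem of Kite and Segal~\cite{KiSe}.
As there, the matter reduces to rank two.

Let $\mathfrak{B}$ be the free abelian group over the equivalence
classes of the non-zero categories $\D(\M)$, and give the zero category
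the class $0$.
We say that a triangulated category is \emph{of type}
$\beta \in \mathfrak{B}$ if it has a semiorthogonal decomposition
such that the classes of the components sum up to $\beta$.

\begin{proposition}
\label{prop:beta}
One can assign to every model $\M = (I,K,u,C)$ an element
$\beta(\M) \in \mathfrak{B}$, depending on $u$ only via its chamber,
such that the following hold.
\begin{enumerate}
\item
If $\M$ is minimal, then
$\beta(\M) = [K:\bangle{I}] \cdot [\D(I,\bangle{I},u,C)]$.
\item
For every wall crossing,
$\beta(\M_+) = \beta(\M_-) + \lambda(\kappa)\,\beta(\M_0)$.
\item
For $\bangle{I} \subseteq K' \subseteq K$, we have
$\beta(\M) = [K:K'] \cdot \beta(I,K',u,C)$.
\item
$\D(\M)$ is of type $\beta(\M)$.
Every class showing up in $\beta(\M)$ stems from a minimal model
$(J,\bangle{J},u',C')$ with $J \subseteq I$ and the function
$W|_{V_J}$, which is compact if $\M$ is.
\end{enumerate}
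\end{proposition}

\begin{proof}
We use induction on the rank of $K$.
In rank zero, every model is minimal, there are no walls and we define
$\beta$ by~(i). So, let the rank be positive.

Consider a marking over an open convex set $\Omega \subseteq K_\RR$.
Let $\gamma$ be a polygonal path in $\Omega$ that has its end points in
chambers and meets the walls only transversally and in wall points. Set
$$
\delta(\gamma) \ := \ \sum \lambda(\kappa)\,\beta(\M_0),
$$
where we sum over the crossings and take $\lambda$ positive on the side
from which $\gamma$ arrives.

We claim that $\delta(\gamma)$ depends only on the end points.
It does not change under homotopies avoiding the cells of codimension
at least two.
So, it suffices to show $\delta(\gamma)=0$ for a small loop $\gamma$
around a point $u_1$ of a cell of codimension two.
Let $S$ be the linear hull of this cell, $K_1 \subseteq K$ the preimage
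of $S$ and $I_1 := \{i; \ w_i \in K_1\}$.
The loop crosses each wall containing $S$ twice, in opposite directions.
If $\lin(I_1) \ne S$, then the two crossing points lie in the same
chamber for $(I_0,K_0)$, and their contributions cancel.

Assume $\lin(I_1)=S$.
Then we have the model $\M_1 = (I_1,K_1,u_1,C(u_1) \cap V_{I_1})$.
Identify $K/K_1$ with $\ZZ^2$ such that $\gamma$ runs clockwise, and let
$\bar\kappa \in \ZZ^2$ be the image of $\kappa$.
A wall containing $S$ maps to a line $\RR v$ with a primitive
$v \in \ZZ^2$, and the images of the $w_i$ lying on this wall sum up to
$k_vv$ with $k_v \in \ZZ$.
By~(ii) in smaller rank, the value of $\beta(\M_0)$ on the side of $v$
exceeds that on the side of $-v$ by $k_v\beta(\M_1)$.
Moreover, every $w_i$ with $i \notin I_1$ lies on precisely one wall
containing $S$.
Summing over these walls gives the claim:
$$
\delta(\gamma)
\ = \
\sum \det(v,\bar\kappa)\,k_v\,\beta(\M_1)
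\ = \
\det(\bar\kappa,\bar\kappa)\,\beta(\M_1)
\ = \ 0 .
$$

Now, given $\M$, let $\Omega$ be a neighbourhood of the ray as in
Corollary~\ref{cor:ray}~(ii).
For large $s$, the model $\M'$ at $u-s\kappa$ is minimal, and we define
$\beta(\M')$ by~(i).
With a path $\gamma$ from $u$ to $u-s\kappa$ in $\Omega$, we set
$$
\beta(\M) \ := \ \beta(\M') + \delta(\gamma).
$$
If $\M$ is minimal, then the ray stays in its chamber.
Thus,~(i) holds.

Let $u_0$ be a wall point or a point of a chamber, equipped with a marking,
and let $\Omega$ be the marked neighbourhood of its ray.
Take points $u_+,u_-$ in chambers, close to $u_0$, with $u_0$ on the
segment between them.
Their rays lie in $\Omega$ and, by the uniqueness in
Corollary~\ref{cor:ray}~(i), carry the markings induced from $\Omega$.
For large $s$, the segment from $u_+-s\kappa$ to $u_--s\kappa$ crosses at
most one wall, and this wall contains $\kappa$.
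So, $\delta$ vanishes on this segment and, by Proposition~\ref{prop:wall},
the minimal models at its ends have the same $\beta$.
By the claim, $\beta(\M_+)-\beta(\M_-)$ is the value of $\delta$ on the
segment from $u_+$ to $u_-$.
This shows that $\beta$ is constant on chambers and proves~(ii).

For~(iii) and~(iv), we run the descent.
For minimal models, both assertions follow from~(i) and
Remark~\ref{rem:basic}~(ii).
At a wall, write $\lambda(K')=e\ZZ$.
Passing from $K$ to $K'$ divides $\lambda(\kappa)$ by $e$ and, by induction,
it divides $\beta(\M_0)$ by $[K_0 : K_0 \cap K'] = [K:K']/e$.
This gives~(iii).
Finally,~(iv) follows from Proposition~\ref{prop:wall}, Assertion~(ii)
and the induction hypothesis.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first prove a version of the theorem for compact models,
see Theorem~\ref{thm:models}.
The translation to varieties is given at the end of the section.

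\begin{construction}[Fixed models]
\label{constr:fixed}
Let $\M=(I,K,u,C)$ be a model and $c \in \ZZ^I$ a grading for which $W$
is of degree zero.
For $\varphi \in \Hom(K,\QQ)$, set
$$
I_\varphi \ := \ \{i \in I; \ c_i = \varphi(w_i)\}.
$$
Let $\Phi$ be the finite set of all $\varphi$ with $\lin(I_\varphi)=K_\RR$.
By Remark~\ref{rem:basic}~(i), each $\varphi \in \Phi$ defines a model
$\M_\varphi := (I_\varphi,K,u,C \cap V_{I_\varphi})$.
We call $\varphi$ \emph{active} if $C \cap V_{I_\varphi}$ is non-empty,
and we set
$$
\beta^c(\M) \ := \ \sum_{\varphi \in \Phi} \beta(\M_\varphi).
$$
By Propositions~\ref{prop:mf}~(i) and~\ref{prop:beta}~(iv), only the
active $\varphi$ contribute.
\end{construction}

\begin{lemma}
\label{lem:additive}
For every wall crossing,
$\beta^c(\M_+) = \beta^c(\M_-) + \lambda(\kappa)\,\beta^c(\M_0)$.
\end{lemma}

\begin{proof}
Let $\Phi_0 \subseteq \Hom(K_0,\QQ)$ be the set belonging to $\M_0$.
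Take $\varphi \in \Phi$ and let $\psi$ be its restriction to $K_0$.
If $\psi \notin \Phi_0$, then our wall is not a wall for $I_\varphi$ and
$\beta(\M_\varphi)$ does not change.
If $\psi \in \Phi_0$, then Proposition~\ref{prop:beta}~(ii) yields
$$
\beta((\M_+)_\varphi) - \beta((\M_-)_\varphi)
\ = \
\sum_{i \in I_\varphi} \lambda(w_i) \cdot \beta((\M_0)_\psi).
$$
Given $\psi \in \Phi_0$ and $i \notin I_0$, there is precisely one
extension $\varphi$ of $\psi$ with $i \in I_\varphi$, and it belongs
to $\Phi$.
Summing up, we see that $\beta((\M_0)_\psi)$ gets the coefficient
$\lambda(\kappa)$.
\end{proof}

\begin{lemma}
\label{lem:climb}
Let $W$ be of degree zero for a grading $d \in \ZZ^I$ with $\sum d_i>0$,
and let $x \in \Crit(W)$ be such that $d$ vanishes on $\supp(x)$.
Then there is a non-zero $y \in V$ with $x+y \in \Crit(W)$ such that
$d$ is positive on $\supp(y)$.
\end{lemma}

\begin{proof}
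View $f_i(y) := \partial_iW(x+y)$ as a polynomial in the coordinates
$y_j$ with $d_j>0$.
It is homogeneous of $d$-degree $-d_i$ and vanishes at the origin.
So, $f_i=0$ holds for $d_i \ge 0$.
Suppose that the origin is the only common zero of the $f_i$, and let
$e \ge 1$.
On the subspace of the coordinates with $d_j \ge e$, only the $f_i$ with
$-d_i \ge e$ can be non-zero. Consequently,
$$
\#\{j; \ d_j \ge e\} \ \le \ \#\{i; \ -d_i \ge e\}.
$$
Summing over $e$ gives $\sum d_i \le 0$; a contradiction.
\end{proof}

\begin{lemma}
\label{lem:weightzero}
Let $\M$ be compact and minimal.
Then, for every active $\varphi \in \Phi$, the number
$k_\varphi := \sum_{i \in I} c_i - \varphi(\kappa)$ is zero.
\end{lemma}

\begin{proof}
We may assume $C \ne \emptyset$.
As $C$ is compact, $\sum a_ic_i$ attains a maximum $s$, where $x$ runs
through $C$ and $a$ through $\Delta(x,u)$.
Take a maximizing pair $x,a$.
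Linear programming duality provides a linear form $\varphi$ on $K_\RR$
such that $d_i := c_i - \varphi(w_i)$ is non-positive on $\supp(x)$ and
zero whenever $a_i>0$.
Since $u$ lies in a chamber, the $w_i$ with $a_i>0$ span $K_\RR$.
Thus, $\varphi \in \Phi$ and $\varphi(u)=s$ hold.

The projection $x_0$ of $x$ to $V_{I_\varphi}$ lies in $V^{ss}(u)$ and
is a limit of $x$ under the one parameter group given by $d$.
So, $x_0 \in C$ holds and $\varphi$ is active.
Moreover, we have $\psi(u) \le s$ for every active $\psi$.

Suppose $k_\varphi>0$.
Lemma~\ref{lem:climb}, applied to a multiple of $d$, provides a point
$x_0+y \in \Crit(u)$ with $y \ne 0$ and $d$ positive on $\supp(y)$.
It has $x_0$ as a limit under the one parameter group and thus lies in $C$.
As $u$ is an inner point of $\cone(\supp(x_0))$, some
$a' \in \Delta(x_0+y,u)$ is positive on $\supp(y)$.
This gives $\sum a_i'c_i = s + \sum a_i'd_i > s$; a contradiction.
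We conclude $k_\varphi \le 0$.

The same argument for $-c$ yields an active $\varphi'$ with
$k_{\varphi'} \ge 0$ and $\varphi'(u) \le \psi(u)$ for all active $\psi$.
Since $\M$ is minimal, we may assume from the beginning that $u$ is so
close to $-\kappa$ that $\psi(u) \le \psi'(u)$ implies
$\psi(-\kappa) \le \psi'(-\kappa)$ for all $\psi,\psi' \in \Phi$.
Then every active $\psi$ satisfies
$0 \le k_{\varphi'} \le k_\psi \le k_\varphi \le 0$.
\end{proof}

\begin{lemma}
\label{lem:minimal}
If $\M$ is compact and minimal, then $\D(\M)$ is of type $\beta^c(\M)$.
\end{lemma}

\begin{proof}
We may assume that the numbers $\varphi(u)$, where $\varphi \in \Phi$,
are pairwise different.
Add a variable $S$ of charge zero, keep $W$ and grade by $K \oplus \ZZ$ via
$$
\deg(T_i) := (w_i,c_i),
\qquad\qquad
\deg(S) := (0,1).
$$
For any $s \in \RR$, the set of semistable points of $(u,s)$ is contained
in $V^{ss}(u) \times \CC$.
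Its intersections $C_s$ with $C \times \CC$ form a marking over the line
$\{u\} \times \RR$.
A point $(x,z)$ is semistable if and only if some $a \in \Delta(x,u)$
satisfies $\sum a_ic_i \le s$, with equality in the case $z=0$.
As $C$ is compact, $C_s$ is empty for $s \ll 0$, and the category is zero.
For $s \gg 0$, all points of $V^{ss}(u) \times \CC^*$ are semistable and
$C_s = C \times \CC^*$ holds.
By Proposition~\ref{prop:mf}~(i), the category then is $\D(\M)$.

Let $s$ increase.
Our line misses the walls containing $(0,1)$, and the other walls are the
graphs of the $\varphi \in \Phi$.
So, we meet the wall points $(u,\varphi(u))$.
Let $e$ be the index of $K_\varphi := \varphi^{-1}(\ZZ)$ in $K$.
Then the surjection defining the wall is
$\lambda(w,t) = e(t-\varphi(w))$, its kernel is isomorphic to $K_\varphi$
and the model on the wall is
$$
\M_\varphi' \ := \ (I_\varphi,K_\varphi,u,C \cap V_{I_\varphi}).
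$$
On the sum of all degrees, $\lambda$ takes the value $e(k_\varphi+1)$.

If $\varphi$ is not active, then $\D(\M_\varphi')=0$ holds and
Proposition~\ref{prop:wall}, applied to $\lambda$ or $-\lambda$, shows
that the category does not change.
If $\varphi$ is active, then $k_\varphi=0$ holds by
Lemma~\ref{lem:weightzero}, and the category grows by $e$ copies of
$\D(\M_\varphi')$.
By Proposition~\ref{prop:beta}~(iii) and~(iv), these contribute
$e\beta(\M_\varphi') = \beta(\M_\varphi)$ to the type.
\end{proof}

\begin{theorem}
\label{thm:models}
Let $\M$ be a compact model and $c \in \ZZ^I$ a grading for which $W$ is
of degree zero.
Then $\D(\M)$ and $\bigoplus_{\varphi \in \Phi} \D(\M_\varphi)$ are both
of type $\beta^c(\M)$.
\end{theorem}

\begin{proof}
For the direct sum, this is Proposition~\ref{prop:beta}~(iv).
For $\D(\M)$, we use induction on the rank of $K$ and run the descent of
Construction~\ref{constr:descent}.
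Lemma~\ref{lem:minimal} settles the minimal model at its end, and the
induction hypothesis settles the models on the walls.
Proposition~\ref{prop:wall} and Lemma~\ref{lem:additive} then carry the
assertion from $\M_-$ to $\M_+$ at each crossing.
\end{proof}

\begin{construction}
\label{constr:ci}
Consider a $K$-graded polynomial ring $\CC[T_1,\ldots,T_n]$ without
non-constant monomials of degree zero, homogeneous polynomials
$g_1,\ldots,g_r$ and $u \in K_\RR$.
Let $Y \subseteq \CC^n$ be the set of semistable points of $u$ and set
$\widehat{X} := V(g_1,\ldots,g_r) \cap Y$.
Assume that the $dg_j$ are linearly independent along $\widehat{X}$ and
that $H$ acts freely on $\widehat{X}$ with quotient $X$.
Give the $T_i$ charge zero, add variables $P_j$ of charge one and degree
$-\deg(g_j)$, and set
$$
W \ := \ P_1g_1 + \ldots + P_rg_r,
\qquad\qquad
C \ := \ \widehat{X} \times \{0\}.
$$
Then $C$ is the intersection of $\Crit(u)$ with the closed set
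$V(P_1,\ldots,P_r)$ and also with the open set $Y \times \CC^r$.
So, $C$ is a marking, and it is compact.
If $u$ lies in a chamber, we obtain a compact model $\M$, and
Proposition~\ref{prop:mf} gives $\D(\M) \cong \Db(X)$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to a general one parameter subgroup, we may assume $\TT=\CC^*$.
We first present $X$ as in Construction~\ref{constr:ci}, in such a way
that the action is induced by a $\ZZ$-grading $c$ for which all $T_i$
and $g_j$ are homogeneous.

In Case~(ii), take the Cox ring of $Z$, the equations $g_j$ of the
divisors and a general $u$ in the ample cone of $Z$.
In Case~(i), the action lifts to the Cox ring after passing to a finite
cover of $\CC^*$, see~\cite[Sec.~4.2.3]{ADHL}.
Choose minimal systems of generators and relations that are homogeneous
for both gradings.
As the Cox ring is a complete intersection and admits a positive grading,
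the relations form a regular sequence.
Take a general $u$ in the ample cone of $X$.
Since $X$ is smooth, $\widehat{X} \to X$ is an $H$-torsor,
see~\cite[Sec.~1.6 and~3.3]{ADHL}.
In particular, $\widehat{X}$ is smooth and the $dg_j$ are linearly
independent along it.

Extend $c$ to the $P_j$ such that $W$ gets degree zero.
A point $x \in \widehat{X}$ maps to $X^\TT$ if and only if its
$\TT$-orbit lies in its $H$-orbit.
The latter means $\supp(x) \subseteq I_\varphi$ for some
$\varphi \in \Hom(K,\QQ)$.
As $\lin(\supp(x))=K_\RR$ holds, this $\varphi$ is unique and belongs to
$\Phi$.
Thus, $X^\TT$ is the disjoint union of the closed sets
$X_\varphi := (\widehat{X} \cap V_{I_\varphi})/H$.

Fix $\varphi \in \Phi$ and consider the grading $d_i = c_i - \varphi(w_i)$.
If $P_j$ does not belong to $I_\varphi$, then $g_j$ has non-zero
$d$-degree and vanishes on $V_{I_\varphi}$.
The other $g_j$ have $d$-degree zero, and hence their derivatives in the
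directions outside $I_\varphi$ vanish on $V_{I_\varphi}$.
So, their restrictions to $V_{I_\varphi}$ still have linearly independent
differentials along $\widehat{X} \cap V_{I_\varphi}$.
Consequently, $\M_\varphi$ is the model that Construction~\ref{constr:ci}
associates with $X_\varphi$, and we obtain
$$
\bigoplus_{\varphi \in \Phi} \D(\M_\varphi) \ \cong \ \Db(X^\TT).
$$
By Theorem~\ref{thm:models}, the categories $\Db(X)$ and $\Db(X^\TT)$ are
of a common type.
As $\mathfrak{B}$ is free, this is the assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
The first assertion is a special case of the second one.
The $\mathcal{B}_i$ are closed under direct summands and thus induce a
semiorthogonal decomposition of each $\Db(F_j)$.
By assumption, these decompositions are trivial.
So, each $\mathcal{B}_i$ is the direct sum of some of the $\Db(F_j)$,
where every $j$ occurs once in total.
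Now refine the decomposition of $\Db(X)$ accordingly.
\end{proof}

\begin{example}
\label{ex:cycle}
Let $n \ge 2$ and let $m \ge 2$ be even.
Index the factors of $(\PP_n)^m$ by $s \in \ZZ/m\ZZ$ and, with general
coefficients $a_{s,i}$, define $X \subseteq (\PP_n)^m$ by
$$
\sum_{i=0}^n a_{s,i}\,T_{s,i}\,T_{s+1,i} \ = \ 0,
\qquad\qquad
s \in \ZZ/m\ZZ.
$$
The torus $(\CC^*)^{n+1}$ acts by $t$ on the even factors and by $t^{-1}$
on the odd ones.
The fixed points of $X$ are the tuples of coordinate points $(e_{i_s})$
with $i_s \ne i_{s+1}$ for all $s$.
At such a point, the minor of the Jacobian matrix given by the variables
$T_{s,i_{s+1}}$ contains the monomial $\prod a_{s,i_{s+1}}$ and thus is
non-zero.
By Borel's fixed point theorem, $X$ is smooth of codimension $m$, and by
adjunction it is Fano.
Corollary~\ref{cor:finite} provides a full exceptional collection, which
is of length $n^m+n$.
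\end{example}

\section{Proof of Theorem~\ref{thm:arr}}

We apply Theorem~\ref{thm:models} to a general grading $c$ and determine
the minimal models that show up.
They turn out to be of the following form.

\begin{construction}[Fermat models]
Take variables $Y_1,\ldots,Y_k$ of charge zero and $P_1,\ldots,P_r$ of
charge one, where $k \ge 0$ and $r \ge 1$.
Given integers $e_i \ge 1$ and arbitrary linear forms $\ell_i$ in the
$P_j$, set
$$
W \ := \ \ell_1(P)\,Y_1^{e_1} + \ldots + \ell_k(P)\,Y_k^{e_k}.
$$
Let $K$ be the abelian group with the generators $y_1,\ldots,y_k,\mu$ and
the relations $e_iy_i=\mu$, and set $\deg(Y_i) := y_i$ and
$\deg(P_j) := -\mu$.
A \emph{Fermat model} consists of these data and a marking at $u=\mu$ or
at $u=-\mu$.
\end{construction}

For linear forms in general position, the following is close to results
on Geigle--Lenzing complete intersections~\cite{HIMO}.
The device of lowering exponents by a wall crossing is taken from
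Favero, Kaplan and Kelly~\cite{FKK}.

\begin{lemma}
\label{lem:fermat}
The category of a compact Fermat model has a full exceptional collection,
possibly the empty one.
\end{lemma}

\begin{proof}
We use induction on $e_1+\ldots+e_k$.
First, let all $e_i$ be equal to one.
After a linear coordinate change, we have $W=P_1Y_1+\ldots+P_sY_s$ with
some $s \ge 0$.
Then $\Crit(u)$ is open in a linear space.
So, the marking is empty or equals $\Crit(u)$, and we may assume that it
is not empty.
For $u=\mu$, this means $k>s$.
Compactness forces $r=s$, as otherwise $P_rY_k$ would not vanish on the
marking.
Thus, Proposition~\ref{prop:mf}~(ii) identifies the category with
$\Db(\PP_{k-s-1})$.
The case $u=-\mu$ is symmetric, because the automorphism
$(h,t) \mapsto (ht,t)$ of $\CC^* \times \CC^*$ interchanges the charges of
the $Y_i$ and the $P_j$.

Now, let $e := e_1 \ge 2$.
Add a variable $S$ of charge zero, replace $Y_1^e$ with $Y_1^eS^{e-1}$
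in $W$ and replace the relation $ey_1=\mu$ with
$ey_1+(e-1)\deg(S)=\mu$.
On the resulting group of rank two, define a surjection $\lambda$ by
$$
\lambda(y_1) := 1-e,
\qquad
\lambda(\deg(S)) := e,
\qquad
\lambda(y_2) = \ldots = \lambda(y_k) = \lambda(\mu) := 0.
$$
Then $\lambda(\kappa)=1$ holds, and $u_0 := u = \pm\mu$ is a wall point.
At $u_+$, we can eliminate $S$ by Remark~\ref{rem:basic}~(iii) and get
back the given model.
By Proposition~\ref{prop:extend}, its marking extends to a compact marking
at $u_0$.
At $u_-$, we can eliminate $Y_1$ and obtain a compact Fermat model with
the exponents $e-1,e_2,\ldots,e_k$.
On the wall, we have a compact Fermat model with the exponents
$e_2,\ldots,e_k$.
Proposition~\ref{prop:wall} and the induction hypothesis give the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arr}]
We may assume that the $g_j$ are linearly independent.
Since $M_0,\ldots,M_k$ is a regular sequence of elements of the same
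degree, also $g_1,\ldots,g_r$ is a regular sequence.
As in the proof of Theorem~\ref{thm:main}, Construction~\ref{constr:ci}
yields a compact model $\M$ with $\D(\M) \cong \Db(X)$.

Let $l_i$ be the exponent vector of $M_i$ and let $E \subseteq \QQ^I$ be
the span of the exponent vectors of all the monomials $P_jM_i$.
Its elements are of the form
\begin{equation}
\label{eq:relation}
\Bigl(\, \sum t_il_i, \ b_1,\ldots,b_r \Bigr),
\qquad\text{where}\quad
\sum t_i \ = \ \sum b_j .
\end{equation}
For $J \subseteq I$, let $L_J \subseteq \QQ^J$ be the space of linear
relations among the $w_i$ with $i \in J$.
Choose $c \in \ZZ^I$ orthogonal to $E$, but not orthogonal to any $L_J$
with $L_J \not\subseteq E$.
Then $W$ is of $c$-degree zero.
Moreover, $c$ is orthogonal to each $L_{I_\varphi}$, which implies
$L_{I_\varphi} \subseteq E$.
By Theorem~\ref{thm:models} and Proposition~\ref{prop:beta}~(iv), it
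suffices to find a full exceptional collection for every compact minimal
model
$$
\mathcal{N} \ = \ (J,\bangle{J},u,C)
\qquad\text{with}\qquad
L_J \subseteq E, \quad C \ne \emptyset .
$$

If $J$ is empty, then $\D(\mathcal{N})$ is the derived category of a point.
So, let $J$ be non-empty.
We have $u \in \cone(J)$ and, by minimality, $\cone(J)$ contains
$-\sum_{i \in J} w_i$.
Thus, $L_J$ contains a vector that is strictly positive on $J$.
By~\eqref{eq:relation}, the set $J$ consists of some of the $P_j$, at least
one, and of all the variables of some of the $M_i$.

We determine the group $\bangle{J}$.
Consider a relation~\eqref{eq:relation} with integer entries that holds in
$\Cl(X)$.
Then $\sum t_i(l_i-l_0)$ is the exponent vector of a Laurent monomial of
degree zero, and Condition~(ii) of the theorem shows that all $t_i$ are
integers.
Consequently, $\bangle{J}$ is the quotient of $\ZZ^J$ by the exponent
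vectors of those $P_jM_i$ whose variables belong to $J$.

Let $T$ and $T'$ be two different variables from $J$ that occur in the same
$M_i$, with the exponents $a$ and $a'$.
Then there is a homomorphism $\lambda \colon \bangle{J} \to \ZZ$ sending
$\deg(T)$ to $a'$, sending $\deg(T')$ to $-a$ and annihilating all other
degrees.
Its kernel in $\lin(J)$ is spanned by these other degrees, because
$a\deg(T)+a'\deg(T')$ is a combination of them.
So, the kernel is a wall and $\lambda(u) \ne 0$ holds.
It follows that one of $T$ and $T'$ vanishes at no semistable point.
Thus, in each $M_i$, all variables but at most one have this property.

Choose in each of the $M_i$ belonging to $J$ a variable $Y_i$ such that the
remaining ones vanish at no semistable point.
By~\eqref{eq:relation}, the degrees of these remaining variables are
linearly independent.
Eliminating them as in Remark~\ref{rem:basic}~(iii) turns $\mathcal{N}$
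into a compact Fermat model.
Lemma~\ref{lem:fermat} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quadrics}]
A smooth intrinsic quadric $X$ is dominated by an irreducible affine quadric.
So, $X$ is unirational and, by~\cite{Se}, simply connected.
In particular, $\Cl(X)$ is torsion free.
By Fahrner and Hausen~\cite[Prop.~2.1]{FaHa}, a graded coordinate change
brings the relation into the form
$$
T_1T_2 + \ldots + T_{q-1}T_q + T_{q+1}^2 + \ldots + T_{q+t}^2,
$$
where $T_{q+1},\ldots,T_{q+t}$ have pairwise different degrees.
These degrees differ by torsion elements, which gives $t \le 1$.
Let $l_0,\ldots,l_k$ be the exponent vectors of the monomials and let
$\sum t_il_i$ be integral, where $t_i \in \QQ$ and $\sum t_i=0$.
Then $t_i$ is an integer for every monomial of the form $T_jT_{j+1}$, and
hence also for the square, if there is one.
Thus, Theorem~\ref{thm:arr} applies.
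\end{proof}

\end{document}
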